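# Steinberg-like characters of alternating groups at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malle and Zalesski determined the finite simple groups that have a Steinberg-like character, except for alternating groups at the prime 2. We settle that case: for n ≥ 5, the group Aₙ has such a character exactly when n = 6, n = 2ᵏ or n = 2ᵏ+1. More generally, we list all characters of Sₙ and Aₙ that restrict to the regular character of a Sylow 2-subgroup. We also find the least degree of a character vanishing on all elements of even order. The main tool is the tree recursion of Giannelli and Law for Sylow branching coefficients.

## 1. Introduction

Characters may be reducible. Let P be a Sylow p-subgroup of a finite group G. A character χ of G is

- *Sylₚ-regular* if its restriction to P is the regular character;
- *p-vanishing* if it vanishes on all elements of order divisible by p;
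- *Steinberg-like* if it has both properties.

### Previous results

Malle and Zalesski [MZ, Theorem 1.1] determined the simple groups and primes admitting a Steinberg-like character, with the sole exception of Aₙ at p = 2. In that case they obtained partial results and constructed examples for n = 2ᵏ and n = 2ᵏ+1. They left open whether there are further examples. Lindzey [Li, §5] restated the question as open in 2026, in connection with extremal families of permutations. He also asked about a version with non-negative real multiplicities.

For odd p, the treatment of Aₙ in [MZ] rests on knowing which irreducible characters have a P-fixed vector [GL1]. For p = 2 this is still unknown; see [V]. Multiplicities of linear characters of P are known for hooks [G, GV] and, when n = 2ᵏ, for almost hooks [GuL].

### New results

From now on p = 2. Let s(n) be the number of ones in the binary expansion of n. A Sylow 2-subgroup Pₙ of Sₙ has order $2^{n-s(n)}$.

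Write [λ] for the irreducible character of Sₙ labelled by λ, and put ψ′ = sgn·ψ. Small partitions are written as words, so 521 means (5,2,1). Put

$$\Lambda^j=\Lambda_n^j=[n-j,1^j],\qquad E_n=\sum_{j\text{ even}}\Lambda^j,\qquad O_n=\sum_{j\text{ odd}}\Lambda^j,\qquad H_n=E_n+O_n,$$

where 0 ≤ j ≤ n−1. If λ is self-conjugate, $[\lambda]^\pm$ denote the two constituents of [λ] on Aₙ.

**Theorem 1.** *For n ≥ 5, the Steinberg-like characters of Aₙ are exactly the following.*

1. *For n = 2ᵏ, the restriction of $\sum_{j<n/2}\Lambda^j$.*
2. *For n = 2ᵏ+1 = 2m+1, the three characters $\sum_{j<m,\ j\text{ odd}}\Lambda^j$ and $(\Lambda^m)^\pm+\sum_{j<m,\ j\text{ even}}\Lambda^j$.*
3. *The two irreducible characters of A₆ of degree 8, and the irreducible character of A₈ of degree 64.*

*There are exactly seven further Syl₂-regular characters: three for A₈ and four for A₉.*

This closes the case left open in [MZ]. It follows from the classification for Sₙ.

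**Theorem 2.** *For n ≥ 2, the Syl₂-regular characters of Sₙ are Hₙ if s(n) = 1, the characters Eₙ and Oₙ if s(n) = 2, and those in the following table. Here X = [521] and Y = [8]+[53]+[5111].*

| n | Steinberg-like | not Steinberg-like |
|---|---|---|
| 4 | [31]+[22]+[211] | none |
| 6 | [321] | [6]+[33]+[3111] and its sign twist |
| 8 | X+X′ | X+Y′, Y+X′, Y+Y′, H₈−Λ²−Λ⁵+[332] |
| 9 | none | Λ¹+Λ⁴+Λ⁷+[333] |

*In the infinite families, Hₙ is Steinberg-like, and Eₙ and Oₙ are Steinberg-like exactly when n is odd.*

The main step concerns individual irreducible characters. It determines which complex Specht modules are cyclic over Pₙ.

**Theorem 3.** *Let n ≥ 10 and λ ⊢ n. If [λ] is linear, or if λ is a hook and s(n) ≤ 2, then the restriction of [λ] to Pₙ is a summand of the regular character. In every other case, some θ ∈ Irr(Pₙ) occurs in it with multiplicity at least 2θ(1).*

We also prove two complements. The second answers Lindzey's question for these groups at p = 2.

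**Theorem 4.** *For n ≥ 2, the least degree of a non-zero 2-vanishing character of Sₙ is $2^{n-2}$ if n is odd or n = 6, and $2^{n-1}$ otherwise. For Aₙ it is half of this.*

**Theorem 5.** *Let G be Sₙ or Aₙ, with n ≥ 5. There is a 2-vanishing non-negative real combination f of irreducible characters with f(1) = |G|₂ and ⟨f,1⟩ = 1 if and only if n = 2ᵏ or n = 2ᵏ+1.*

### Method

Giannelli and Law [GL2] study Sylow branching for p ≥ 5 by encoding all irreducible characters of the Sylow subgroup as labelled trees. They split a tree at its root, according to whether its subtrees are all equal or are "mixed", and carry a multiplicity of at least two up the tree.

We run this recursion at p = 2, with multiplicities divided by degrees. Mixed trees, which give non-linear characters, are essential in Theorem 3. For example, when n = 2ᵏ the character $[n/2,2,1^{n/2-2}]$ has no repeated linear constituent [GuL].

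We freely use the Littlewood–Richardson and Murnaghan–Nakayama rules and the character tables of Sₙ for n ≤ 8. We write ∘ for the induction product, [λ/α] for a skew character, and ℓ(λ) for the number of parts. If θ is a character of a subgroup, ⟨ψ,θ⟩ is computed after restricting ψ.

## 2. Grafting trees

Let m be a power of 2, so that $P_{2m}=P_m\wr C_2$. As in [GL2, §3], the tree of an irreducible character of $P_{2m}$ is obtained by joining the trees of two characters θ₁, θ₂ ∈ Irr(Pₘ) at a new root.

- If θ₁ ≠ θ₂, the root is *mixed*. The character is induced from θ₁×θ₂ and has degree 2θ₁(1)θ₂(1).
- If θ₁ = θ₂, the root has label 0 or 1. The labels give the two extensions of θ₁×θ₁.

For general n, the group Pₙ is the direct product of the groups belonging to the binary digits of n.

For a character ψ of Sₙ, define

$$\delta(\psi)=\max_{\theta\in\operatorname{Irr}(P_n)}\frac{\langle\psi,\theta\rangle}{\theta(1)}.$$

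Call ψ **heavy** if δ(ψ) ≥ 2, and call λ heavy if [λ] is. Heaviness is preserved by twisting with the sign. A Syl₂-regular character has no heavy summand.

Giannelli and Navarro [GN] proved that every irreducible character of Sₙ has a linear constituent on Pₙ. Hence δ(ψ) ≥ 1 for ψ ≠ 0.

**Lemma 2.1.** *Let ψ be a character of $S_{a+b}$, and let θ₁ ∈ Irr($P_a$) and θ₂ ∈ Irr($P_b$). Put*

$$r=\frac{\langle\psi,\theta_1\times\theta_2\rangle}{\theta_1(1)\theta_2(1)}.$$

*If a and b have no common binary digit, then δ(ψ) ≥ r. If a = b is a power of 2, then δ(ψ) ≥ r/2.*

*Proof.* In the first case $P_{a+b}=P_a\times P_b$. In the second, join the two trees. At a mixed root, the multiplicity is unchanged by Frobenius reciprocity and the degree doubles. Otherwise the degree is unchanged, and one of the two extensions receives at least half the multiplicity. ∎

Let α ⊆ λ with |α| = a and |λ| = a+b. The restriction of [λ] to $S_a\times S_b$ contains [α]×[λ/α]. This gives two rules.

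**(G1)** If a and b have no common binary digit, and either [α] or [λ/α] is heavy, then λ is heavy.

**(G2)** If a = b is a power of 2, and both [α] and [λ/α] are heavy, then λ is heavy.

## 3. Hooks and almost hooks

The character Λʲ is the jth exterior power of [n−1,1]. So if g has cycle lengths cᵢ, then

$$\sum_j\Lambda^j(g)t^j=\frac{\prod_i\left(1-(-t)^{c_i}\right)}{1+t}. \tag{1}$$

Setting t = 1 gives the known fact that Hₙ is 2-vanishing of degree $2^{n-1}$ (see [MZ, Li]). Letting t → −1 shows that Eₙ−Oₙ equals n on n-cycles and 0 elsewhere. Thus, for n ≥ 2, both Eₙ and Oₙ have degree $2^{n-2}$. Among elements of even order they are non-zero only on the n-cycles, when n is even. The infinite families in Theorem 2 therefore have the stated properties.

For n = 2ᵏ, the n linear characters of Pₙ can be numbered $\varphi_0,\dots,\varphi_{n-1}$ so that $\varphi_j$ is the only linear constituent of Λʲ and occurs in it once [G]. Indeed, Hₙ is regular on Pₙ and each of its n constituents has odd degree. Note that $\operatorname{sgn}\cdot\varphi_j=\varphi_{n-1-j}$.

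For general n, put s = s(n). Give the linear character $\varphi=\varphi_{y_1}\times\dots\times\varphi_{y_s}$ of Pₙ the *weight* w = Σyᵢ. Every weight from 0 to n−s occurs. On the Young subgroup given by the binary digits of n, the character [n−1,1] is the sum of the reflection characters of the factors and s−1 trivial characters. Taking exterior powers gives (compare [GV])

$$\langle\Lambda^j,\varphi\rangle=\binom{s-1}{j-w}. \tag{2}$$

**Lemma 3.1.** *If s(n) ≥ 3, every non-linear hook character is heavy. The only Syl₂-regular sums of hook characters are Hₙ for s(n) = 1, and Eₙ and Oₙ for s(n) = 2.*

*Proof.* Let s ≥ 3 and 1 ≤ j ≤ n−2. For w = min(j−1, n−s) we have 1 ≤ j−w ≤ s−2, so (2) is at least 2. A Syl₂-regular sum of hooks could then contain only Λ⁰ and Λⁿ⁻¹, each at most once, and its degree would be too small.

Now let ΣaⱼΛʲ be Syl₂-regular. By (2), all aⱼ equal 1 if s = 1, and $a_w+a_{w+1}=1$ for 0 ≤ w ≤ n−2 if s = 2. ∎

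An *almost hook* is a partition $(n-j-1,2,1^{j-1})$ with 1 ≤ j ≤ n−3. Let Nⱼ be its character. Put v(y) = ν₂(y!), where ν₂ is the 2-adic valuation. For n = 2ᵏ, Gustavsson and Law [GuL, Theorem 1.3] proved

$$\langle N_j,\varphi_y\rangle=\binom{k-1}{j-v(y)}-\mathbf 1_{y\in\{j,j+1\}}. \tag{3}$$

Here is a short derivation. Inducing $\Lambda^j_{n-1}$ to Sₙ gives $N_j+\Lambda^j+\Lambda^{j+1}$. The constituents of $\Lambda^y$ on $S_{n/2}\times S_{n/2}$ are $\Lambda^i\times\Lambda^{i'}$ with i+i′ ∈ {y−1,y}. Hence $\varphi_y$ restricts to $\varphi_{\lfloor y/2\rfloor}\times\varphi_{\lfloor y/2\rfloor}$.

Iterating, the restriction of $\varphi_y$ to the point stabiliser $P_{n-1}=P_{n/2}\times\dots\times P_1$ has weight $\sum_{i\ge1}\lfloor y/2^i\rfloor=v(y)$. Since Pₙ is transitive, Mackey's formula and (2) give (3).

**Lemma 3.2.** *For n = 2ᵏ ≥ 16, every almost hook is heavy, and so is (n−3,3).*

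*Proof.* Put m = n/2. First consider Nⱼ with j ≠ m−1. Choose y ≤ n−1 maximal with v(y) < j.

If y = n−1, then j−v(y) ≤ (n−3)−(n−1−k) = k−2. Otherwise

$$j-v(y)\le v(y+1)-v(y)=\nu_2(y+1)\le k-1.$$

Equality throughout would force y+1 = m and j = v(m) = m−1. So in both cases 1 ≤ j−v(y) ≤ k−2, and (3) is at least k−2 ≥ 2.

For j = m−1, the restriction of $[m,2,1^{m-2}]$ to Sₘ×Sₘ contains

$$2(\Lambda^1\times\Lambda^{m-2})+[m-2,2]\times\Lambda^{m-2}+\Lambda^1\times[m-2,2]'.$$

By (3), ⟨[m−2,2],φ₁⟩ = k−3 ≥ 1. Hence $\varphi_1\times\varphi_{m-2}$ occurs at least four times, and Lemma 2.1 applies.

Finally, the restriction of [n−3,3] contains [m−2,2]×[m] + [m]×[m−2,2]. By (3), ⟨[m−2,2],φ₀⟩ = k−2 ≥ 2. So φ₀×φ₀ occurs at least four times, and Lemma 2.1 applies again. ∎

## 4. Skew characters of S₈

Let r and c be the partitions formed by the row lengths and the column lengths of a skew diagram. By the Littlewood–Richardson rule, its character contains [r] and [c′]. If r = c′, the 0–1 matrix of the diagram is determined by its row and column sums. Consequently:

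**(∗)** If a skew diagram contains cells (i,j) and (u,v), but neither (i,v) nor (u,j), then its character is reducible.

Call two distinct partitions *adjacent* if one is obtained from the other by moving one box.

**Lemma 4.1.** *The constituents of a skew character are connected under adjacency.*

*Proof.* Let |α| = a, |λ| = n and b = n−a. The space $M=\operatorname{Hom}_{S_a}(S^\alpha,S^\lambda)$ affords [λ/α] for the group $S_b$ on the last b letters. The Jucys–Murphy elements $J_{a+1},\dots,J_n$ also act on M.

Under these combined actions M is irreducible (compare [R]). Indeed, the Jᵢ separate the vectors of Young's seminormal basis, and the seminormal formulas link any two standard tableaux of shape λ/α. Since $J_{i+1}=s_iJ_is_i+s_i$ for sᵢ = (i,i+1), the acting algebra is generated by $S_b$ and Jₙ.

If the constituents were disconnected, M would be a direct sum of two non-zero $S_b$-submodules with no common constituent on $S_{b-1}$. The element Jₙ commutes with $S_{b-1}$, so it would preserve both. This is a contradiction. ∎

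The characters φ₀ and φ₁ of P₄ induce to [4]+[22] and [31]. Hence the characters φ₀, φ₁, φ₂, φ₃ of P₈ induce to the plethysms

$$h_2[s_4+s_{22}],\qquad e_2[s_4+s_{22}],\qquad e_2[s_{31}],\qquad h_2[s_{31}].$$

Their expansions, each of degree 315, are:

- φ₀↑ = [8]+2[62]+[521]+2[44]+2[422]+[3311]+[2222];
- φ₁↑ = [71]+[62]+[53]+[521]+[431]+[422]+[3221];
- φ₂↑ = [611]+[53]+[521]+[431]+[4211]+[332];
- φ₃↑ = [62]+[521]+[5111]+[44]+[431]+[422]+[3311].

The other four are their sign twists. So every partition in

$$\mathcal R=\{62,\ 44,\ 422,\ 3311,\ 2222,\ 221111\}$$

is heavy.

For β ⊢ 8, put $Z(\beta)=\{y:\langle[\beta],\varphi_y\rangle>0\}$. Then Z(β′) = 7−Z(β), and the set belonging to Λʲ is {j}. Up to conjugation, the non-hooks outside ℛ are as follows.

| β | Z(β) | adjacent partitions outside ℛ |
|---|---|---|
| 53 | 1, 2 | 521, 431 |
| 521 | 0, 1, 2, 3 | 611, 5111, 53, 431, 4211 |
| 431 | 1, 2, 3, 6 | 53, 521, 4211, 332 |
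| 332 | 2, 5 | 431, 3221 |
| 4211 | 2, 5 | 521, 431, 3221, 32111, 5111, 41111 |

**Lemma 4.2.** *A reducible skew character of S₈ with a non-hook constituent is heavy, unless it is [4211]+[5111] or [4211]+[41111].*

*Proof.* Suppose it is not heavy. Then it is multiplicity-free, it has no constituent in ℛ, and the sets Z(β) of its constituents are pairwise disjoint.

By Lemma 4.1, each non-hook constituent is adjacent to another constituent. In the table, the only adjacent pairs with disjoint sets are {4211, 5111} and {4211, 41111}. So 4211 is the only non-hook constituent. Disjointness excludes Λ² and Λ⁵. Connectedness then leaves only the hooks 5111 and 41111.

If both hooks occurred, [31]×[211] would have multiplicity 2+1+1 = 4 on S₄×S₄. Lemma 2.1, applied to φ₁×φ₂, would make the character heavy. ∎

The two exceptions have degree 125, and all their constituents have at least four rows.

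## 5. Proof of Theorem 3

Section 3 proves the assertions about hooks. It remains to show the following.

**Proposition 5.1.** *Every non-hook partition λ of n ≥ 9, other than 333, is heavy.*

*Proof.* **Step 1: 9 ≤ n ≤ 15.** By (G1), we may assume that λ contains no member of ℛ. Then λ₁, λ′₁ ≤ 5 and λ₂, λ′₂ ≤ 3. Moreover λ₂ = 3 forces λ′₁ ≤ 3, and λ′₂ = 3 forces λ₁ ≤ 3. Up to conjugation, this leaves 333, 531, 5211 and 52111.

The skew characters [531/1], [5211/1] and [52111/2] contain [53]+[521], [521]+[4211] and [32111]+[4211], respectively. These sums are heavy by the table, so (G1) applies.

**Step 2: n = 16.** Conjugating if necessary, assume λ₁ ≥ ℓ(λ). By Lemma 3.2, we may assume that λ is neither an almost hook nor (13,3). Thus 4 ≤ λ₁ ≤ 12. By (G2), it suffices to find α ∈ ℛ such that [λ/α] is heavy.

*Case (a): λ₁ ≥ 7 and λ₂ ≤ 6.* Take α = 62. Then [λ/α] = [a]∘[κ], where a = λ₁−6 lies between 1 and 6, and κ = (λ₂,λ₃,…)/(2). This character is reducible by (∗). Its degree is divisible by $\binom8a$, so it is even.

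Our exclusions ensure that κ meets at least two columns. So [κ] has a constituent [ν] with 2 ≤ ν₁ ≤ 6. If a ≥ 2, inserting a part a into ν gives a non-hook constituent of [a]∘[ν]. If a = 1, then ν ⊢ 7 has at least two rows, and adding a suitable box again gives a non-hook. Lemma 4.2 applies.

*Case (b): λ₁ ≤ 6 and λ₃ ≥ 2.* Take α = 422. If λ₁ = 4, then λ = 4444 and [λ/α] = [422] is heavy. So let λ₁ ∈ {5,6}. We check three things.

- At least two rows of λ/α have length at least 2. Otherwise, for λ₁ = 6 there would be at most 2+5 cells. For λ₁ = 5 there are at most five rows, each of length at most 3, giving at most 3+4 cells. Both contradict |λ/α| = 8. Hence [λ/α] has a non-hook constituent.
- Every column of λ/α has length at most 3, because λ′₁ ≤ 6, λ′₃ ≤ 4 and λ′₅ ≤ 3. Hence some constituent has at most three rows.
- The character is reducible. If ℓ(λ) ≥ 4, apply (∗) to the cells (1,5) and (4,1). Otherwise λ is 664 or 655, and (∗) applies to (1,6) and (3,3).

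So Lemma 4.2 applies.

*Case (c): the remaining partitions.* If λ₂ ≥ 7, then λ is one of (9,7), (8,8), (8,7,1), (7,7,2) and (7,7,1,1). Each occurs in [62]∘[62]. If λ₁ ≤ 6 and λ₃ ≤ 1, then λ = 661111, which occurs in [44]∘[221111].

**Step 3: n = 2m ≥ 32, with m a power of 2.** We use induction on m. Again assume that λ₁ ≥ ℓ(λ), and that λ is neither an almost hook nor (n−3,3). Then λ contains one of 44, 431 and 422.

All three occur in [22]∘[22]. So [λ] contains [22]×[22] on S₄×S₄. Place the two copies of S₄ in different factors of Sₘ×Sₘ. It follows that [λ] has a constituent [α]×[β] on Sₘ×Sₘ with neither α nor β a hook. Both are heavy by induction, so (G2) applies.

**Step 4: all other n > 16.** Let 2ᵏ ≥ 16 be the largest binary digit of n. Choose a non-hook α ⊆ λ of size 2ᵏ. It is heavy by Steps 2 and 3, so (G1) applies. ∎

## 6. The classification

### Proof of Theorem 2

By Lemma 3.1, it remains to find the Syl₂-regular characters χ with a non-hook constituent. By Proposition 5.1, these can exist only for 4 ≤ n ≤ 9. Each linear character of Pₙ must occur exactly once in χ.

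**n = 4.** The linear constituents of [22] are φ₀ and φ₃. This forces χ = [22]+[31]+[211]. That character is induced from a non-trivial character of C₃, so it is Steinberg-like.

**n = 5.** After a sign twist, χ contains [32]. Its restriction to S₄ must be the character just found. Then χ−[32] restricts to [211], which no character of S₅ does.

**n = 6.** The restriction of [42] to S₄×S₂ contains ([4]+[22])×[2]. So 42 and its conjugate are heavy. The character [321] has degree 16 and 2-defect zero. It is therefore Steinberg-like and cannot have further summands added to it.

The other non-hooks are 33 and 222. The character [33] restricts to [31]×[2]+[22]×[11]. Its linear constituents are thus exactly those of weights 1 and 4. For [222] the weights are 0 and 3. For Λʲ they are those among j−1 and j that lie in {0,…,4}.

The only exact covers using 33 or 222 are [33]+Λ⁰+Λ³ and [222]+Λ²+Λ⁵. These are the images of E₆ and O₆ under an outer automorphism of S₆. So they are Syl₂-regular but not Steinberg-like.

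**n = 7.** The non-hooks of degree at most 16 are 52, 43 and their conjugates. They contain 42 or its conjugate, so they are heavy by (G1).

**n = 8.** For a non-hook β ∉ ℛ, put

$$D_\beta=[\beta]-\sum_{y\in Z(\beta)}\Lambda^y.$$

Then $\chi=H_8+\sum_{\beta\in B}D_\beta$, where B is the set of non-hook constituents. The sets Z(β), for β ∈ B, are pairwise disjoint.

All $D_\beta$ have degree 0, except that $D_{4211}$ has degree 48. Hence 4211 ∉ B. On a transposition, $D_\beta$ equals −4 for β = 53, 521, 431. It equals 4 for their conjugates and 0 for β = 332.

With disjointness, this leaves B = {332}, or B = {β,γ′} with β,γ ∈ {53,521}. The partition 431 is excluded because 6 ∈ Z(431) also lies in Z(γ′) for each γ ∈ {53,521,431}. Its conjugate is excluded in the same way. We obtain the five candidates in Theorem 2.

The character table of S₈ shows that X and Y agree on 2-elements: both equal 64 at the identity, 16 on transpositions, and 0 on the others. Likewise [332] and Λ²+Λ⁵ agree on 2-elements. Both vanish on odd permutations, and both take the values 42, 2, −6, −2, 2 on the cycle types (1⁸), (2²,1⁴), (2⁴), (4,2,1²), (4²).

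Furthermore, X+X′ = E₇↑ − H₈ is 2-vanishing of degree 128. So all five candidates are Syl₂-regular. On the even cycle type (3,2,2,1), the characters X, Y and $D_{332}$ take the values 0, 3 and 6. Hence only X+X′ is Steinberg-like.

**n = 9.** The non-hook constituent must be [333], which restricts to [332]. Since P₉ = P₈, the character χ is Syl₂-regular exactly when it restricts to $H_8+D_{332}$. The branching rule gives the unique solution [333]+Λ¹+Λ⁴+Λ⁷. It is not Steinberg-like, because its restriction is not. ∎

### Proof of Theorem 1

Let ψ be a character of Aₙ. Classes of elements of even order do not split in Aₙ. So the induced character ψ↑ equals 2ψ on such elements of Aₙ, and it vanishes outside Aₙ. Therefore ψ is Syl₂-regular, or 2-vanishing, exactly when ψ↑ is.

A character χ of Sₙ is induced from Aₙ exactly when χ = χ′. If χ is also multiplicity-free, the inducing character is determined up to choosing one of $[\lambda]^\pm$ for each self-conjugate constituent λ.

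For n ≥ 5, the sign-invariant Steinberg-like characters in Theorem 2 are Hₙ for n = 2ᵏ, the characters Eₙ and Oₙ for n = 2ᵏ+1, and [321] and X+X′. They give the list in Theorem 1.

The other sign-invariant characters in Theorem 2 are Y+Y′, $H_8+D_{332}$ and the exceptional character of S₉. They give one, two and four characters, respectively. ∎

## 7. Proof of Theorem 4

A 2-vanishing character of Sₙ vanishes on odd permutations, so it is sign-invariant. By the preceding proof, it suffices to treat Sₙ.

The characters Eₙ, Hₙ and [321] attain the stated degrees. The degree of a 2-vanishing character is divisible by |Pₙ|. This proves the lower bound for n ≤ 9, except for n = 7.

Let n = 7 or n ≥ 10, and argue by induction. Let χ ≠ 0 be 2-vanishing, and write

$$\chi|_{S_4\times S_{n-4}}=\sum_{\alpha\vdash4}[\alpha]\times\chi_\alpha.$$

As in [MZ, §2], linear independence of the [α] shows that each $\chi_\alpha$ is 2-vanishing. Put $x=\chi_{(4)}(1)$ and $y=\chi_{(2,2)}(1)$. The restriction of χ to P₄ is a multiple of the regular character, and it contains the trivial character x+y times. Hence

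$$\chi(1)=8(x+y). \tag{4}$$

If y = 0, then χ = ΣaⱼΛʲ. For a transposition τ and g in the complementary $S_{n-2}$, formula (1) gives

$$\Lambda_n^j(\tau g)=\Lambda_{n-2}^j(g)-\Lambda_{n-2}^{j-2}(g).$$

Since χ(τg) = 0 for all g, we get $a_j=a_{j+2}$ for 0 ≤ j ≤ n−3. Thus χ = aEₙ+bOₙ. Sign-invariance gives a = b when n is even, and the bound follows.

If x = 0, sign-invariance forces all constituents into a 3×3 box. Then n = 7 and χ contains [331]+[322], which has degree 42 > 32.

If x and y are both positive, (4) and induction give the bound, except when n = 10. In that case x and y are multiples of 16, and we are done unless one of them equals 16.

So suppose $\chi_\alpha(1)=16$ for some α ∈ {(4),(2,2)}. Theorem 2 gives $\chi_\alpha=[321]$. Hence χ has a constituent λ with [λ/α] = [321]. This λ contains 321 and has size 10, so it is not a rectangle. If λ₁ > α₁, then (∗) applies to the cells (1,λ₁) and (ℓ(λ),1), a contradiction. Therefore α = (4) and λ = 4321. Its degree is 768 > 2⁹. ∎

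## 8. Proof of Theorem 5

Theorems 1 and 2 supply examples for n = 2ᵏ and n = 2ᵏ+1. For the converse, inducing from Aₙ reduces us to Sₙ.

Let $f=\sum a_\lambda[\lambda]$ be as in the statement. Then $a_\lambda=a_{\lambda'}$ and $\langle f,1_{P_n}\rangle=1=a_{(n)}$. So no λ ≠ (n) with $a_\lambda>0$ has a Pₙ-fixed vector.

If n is odd, then $P_n=P_{n-1}$, and the restriction of f to $S_{n-1}$ satisfies the same hypotheses. It therefore suffices to reach a contradiction when n is even and not a power of 2. Write n = a+b, where b is the smallest binary digit of n. Then 4 divides a and $P_n=P_a\times P_b$.

By Schur–Weyl duality, $\sum_j(-1)^j[n-j,j](g)$ is the trace of $g\cdot\operatorname{diag}(1,-1)^{\otimes n}$ on $(\mathbb C^2)^{\otimes n}$. It vanishes if g has an odd cycle (see also [Li]). Pairing with f gives $\sum_j(-1)^ja_{(n-j,j)}=0$. So $a_{(n-j,j)}>0$ for some odd j.

By Littlewood's decomposition of $h_m[h_2]$, every partition of 2m into even parts has a vector fixed by $S_2\wr S_m$, and hence by $P_{2m}$. If j = n/2, the conjugate of (n−j,j) has even parts, a contradiction.

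Otherwise put d = n−2j > 0. Choose integers 0 < u ≤ a and 0 < v ≤ b with

$$u\equiv a,\qquad v\equiv b\pmod 4,\qquad u+v=d+2.$$

This is possible unless 4 divides b and d = 2. In that case take u = v = 4 instead.

The partitions ((a+u)/2, (a−u)/2) and ((b+v)/2, (b−v)/2) have even parts. By the Clebsch–Gordan rule, their induction product contains [n−j,j]. So [n−j,j] has a Pₙ-fixed vector, a contradiction. ∎

## References

- [G] E. Giannelli, *Characters of odd degree of symmetric groups*, J. London Math. Soc. 96 (2017), 1–14.
- [GL1] E. Giannelli and S. Law, *On permutation characters and Sylow p-subgroups of Sₙ*, J. Algebra 506 (2018), 409–428.
- [GL2] E. Giannelli and S. Law, *Sylow branching trees for symmetric groups*, Trans. Amer. Math. Soc. 378 (2025), 7733–7776.
- [GN] E. Giannelli and G. Navarro, *Restricting irreducible characters to Sylow p-subgroups*, Proc. Amer. Math. Soc. 146 (2018).
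- [GV] E. Giannelli and G. Volpato, *Sylow branching coefficients and hook partitions*, Vietnam J. Math. 52 (2024), 361–377.
- [GuL] B. Gustavsson and S. Law, *Minimal numbers of linear constituents in Sylow restrictions for symmetric groups*, arXiv:2505.17904.
- [Li] N. Lindzey, *An eventown result for permutations*, arXiv:2601.12613.
- [MZ] G. Malle and A. Zalesski, *Steinberg-like characters for finite simple groups*, J. Group Theory 23 (2020); arXiv:1712.08401.
- [R] A. Ram, *Skew shape representations are irreducible*, arXiv:math/0401326.
- [V] L. Vanzi, *Part bounds for the Sylow permutation characters of Sₙ*, arXiv:2607.02433.
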